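\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}

\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A short proof that wild ramification\\
determines the characteristic cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Saito and Yatagawa that the characteristic cycle of a constructible complex depends only on its wild ramification, whatever the field of coefficients. Each multiplicity is read off from four Euler-Poincar\'e characteristics attached to one cubic polynomial.
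\end{abstract}

To a constructible complex $\mf$ on a smooth scheme $X$ over a perfect field, Beilinson \cite{Be} attaches a closed conical subset $SS\mf$ of the cotangent bundle $T^*X$. Saito \cite{CC} obtains the characteristic cycle $CC\mf$ by giving its components the multiplicities required by the Milnor formula (\ref{eqMilnor}).

This note contains a new proof of the following theorem, whose hypothesis is recalled in Definition \ref{dfW}.

\begin{thm}[{\cite[Theorem 0.1]{SY}}]\label{thmain}
Let $k$ be a perfect field and $X$ a smooth $k$-scheme. Consider constructible complexes $\mf$ and $\mf'$ on $X$ with coefficients in finite fields $\Lambda$ and $\Lambda'$, whose characteristics are invertible in $k$ and may differ. If the two complexes have the same wild ramification, then
\begin{equation}
CC\mf=CC\mf'.
\end{equation}
\end{thm}

We know of two earlier proofs. Saito and Yatagawa \cite{SY} construct a pencil satisfying seven conditions, by means of Grassmann and flag bundles and of the generic radiciality result \cite[Corollary 3.21]{CC}. They isolate a conductor on its base with a covering found by approximation, and they compare Euler-Poincar\'e characteristics through Galois averages of Brauer traces. Kato \cite{Ka} proves a stronger, pointwise statement, using alterations, a weight spectral sequence and Brauer theory for profinite groups.

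We keep from \cite{SY} the plan of passing through a conductor on a curve and then through Euler-Poincar\'e characteristics. The main simplification is to prescribe the characteristic point in advance and to control only the fiber containing it. No condition on the axis of a pencil and no radiciality is then needed, and a dimension count yields the following formula, in which $a_0$ is the Artin conductor at the origin.

\begin{prop}\label{prcubic}
Let $X\subset\bA^n$ be a smooth connected closed subscheme over an algebraically closed field and let $\mf$ be a constructible complex on $X$. Fix a closed point $u\in X$ and a covector $\xi\in T^*_uX$. Let $f\colon X\to\bA^1$ be given by a general polynomial of degree at most $3$ subject to $f(u)=0$ and $df(u)=\xi$. Then the section $df$ meets $SS\mf$ in a finite set, and
\begin{equation}\label{eqcubic}
-(CC\mf,df)_u=a_0(Rf_!\mf).
\end{equation}
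\end{prop}

The other two steps also become formulas. The explicit covering $y^p-y=t^{-N}$ expresses the right hand side of (\ref{eqcubic}) by four Euler-Poincar\'e characteristics. Each of these is a linear combination of the very dimensions of fixed parts that occur in the definition of having the same wild ramification, so that Brauer traces do not appear. No result of \cite{SY} or \cite{Ka} is used, and from \cite{CC} we need only the theorem that defines $CC\mf$.

The tools have well-known origins. Counting dimensions with jets comes from the theory of Lefschetz pencils, and forms of degree at least $3$ are used in this way in \cite{Be} and \cite{CC}. Fibers with a single characteristic point occur in \cite{SY} and, for another purpose, in \cite{Sa}. Hu and Teyssier \cite{HT} express a weighted sum of all the multiplicities by Euler-Poincar\'e characteristics attached to a general pencil. Twisting by a very ramified character is a device of Deligne, cf.\ \cite[Th\'eor\`eme 9.8]{De}. Lemma \ref{lmperm} combines Deligne's argument for the vanishing of traces, written up by Illusie \cite{Il}, with the proof of Artin's induction theorem.

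Section 1 fixes the notation and states the Milnor formula. Proposition \ref{prcubic} is proved in Section 2. In Section 3 we compute the conductor and conclude that the characteristic cycle can be recovered from Euler-Poincar\'e characteristics. Section 4 gives the linear formula for the latter, and Section 5 completes the proof of Theorem \ref{thmain}.

\section{Singular support and the Milnor formula}

Schemes over a field are of finite type, apart from localizations. The letter $p$ denotes the characteristic exponent of the base field $k$, so that $p=1$ in characteristic $0$. Fields of coefficients are finite, of characteristic invertible in $k$. Constructible complexes are bounded, and the dimension and the Swan conductor of a complex are alternating sums. Pull-backs of sheaves are often omitted from the notation.

\begin{defn}[{\cite[1.2, 1.3]{Be}}]\label{dftr}
Let $X$ be smooth over $k$ and let $C\subset T^*X$ be closed and conical.

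1. A pair of morphisms $h\colon Y\to X$ and $q\colon Y\to Q$ of smooth schemes is \emph{$C$-transversal} at a geometric point $y$ of $Y$ if the equation
\[
dh(\alpha)+dq(\beta)=0\quad\text{in }T^*_yY
\]
has no non-zero solution $(\alpha,\beta)\in C_{h(y)}\times T^*_{q(y)}Q$.

2. A constructible complex $\mf$ on $X$ is \emph{micro-supported} on $C$ if $q$ is locally acyclic relatively to $h^*\mf$ whenever $(h,q)$ is $C$-transversal at all points.
\end{defn}

Transversality is an open condition on $y$ by \cite[1.2]{Be}.

\begin{thm}\label{thCC}
Let $X$ be smooth of pure dimension $d$ over a perfect field $k$ and let $\mf$ be a constructible complex on $X$.

{\rm 1. (\cite[Theorem 1.3]{Be})} Among the closed conical subsets on which $\mf$ is micro-supported there is a smallest one, $SS\mf$. All its irreducible components have dimension $d$.

{\rm 2. (\cite[Theorems 5.9 and 5.18]{CC})} Exactly one $\bZ$-linear combination $CC\mf$ of these components has the following property. Let $U$ be \'etale over $X$, let $f$ be a morphism from $U$ to a smooth curve, and let $u\in U$ be a closed point such that $df$ avoids $SS\mf$ over $U\setminus\{u\}$. Then
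\begin{equation}\label{eqMilnor}
-\dimtot\phi_u(\mf,f)=(CC\mf,df)_u.
\end{equation}
\end{thm}

Here $\phi_u$ is the stalk of the complex of vanishing cycles, $\dimtot=\dim+\Sw$, and the right hand side is the intersection number in $T^*U$ above $u$. The section $df$ is formed with a local coordinate on the curve.

Both $SS\mf$ and $CC\mf$ commute with restriction to open subschemes and with extension of scalars to an algebraic closure $\bar k$. For $SS\mf$ this is \cite[Theorem 1.4]{Be}. For $CC\mf$ it then follows from uniqueness, since a triple $(U,f,u)$ over $\bar k$ descends to a finite extension $k'$ of $k$, and $X_{k'}$ is \'etale over $X$.

For a constructible complex $K$ on $\bA^1$ over an algebraically closed field, we put
\begin{equation}\label{eqa0}
a_0K=\dim K_{\bar\eta}-\dim K_0+\Sw_0K,
\end{equation}
where $\bar\eta$ is a geometric generic point of the henselization at $0$.

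\section{Existence of a good cubic}

Let $k$ be algebraically closed and let $X\subset\bA^n$, $u$ and $\xi$ be as in Proposition \ref{prcubic}. Put $d=\dim X$. We take $u$ as the origin and view $\bA^n$ as the open subset $x_0\neq0$ of $\bP=\bP^n$.

The polynomials $f$ of degree at most $3$ with $f(u)=0$ and $df(u)=\xi$ form a non-empty affine space $B$. Here and below, $df$ is the differential of the restriction to $X$. A property holds for \emph{general} $f$ if it holds on a dense open subset of $B$. We identify $f$ with the cubic form
\[
F=x_0^3\,f(x_1/x_0,\dots,x_n/x_0).
\]
At a zero $x\in\bP$ of $F$, the covector $dF(x)\in T^*_x\bP$ is well defined up to a non-zero scalar.

\begin{lem}\label{lmcubic}
Let $C\subset T^*X$ and $D\subset T^*\bP$ be closed conical subsets with $\dim C\leqq d$ and $\dim D\leqq n$. A general $f\in B$ satisfies the following two conditions.

{\rm (1)} There are only finitely many points $x\in X(k)$ with $df(x)\in C$.

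{\rm (2)} At every zero $x\neq u$ of $F$ in $\bP(k)$, we have $dF(x)\notin D$.
\end{lem}

\begin{proof}
The charts $U_j=\{x_j\neq0\}$ for $1\leqq j\leqq n$ cover $\bP\setminus\{u\}$. For such $j$ and any linear form $L$ in $x_0,\dots,x_n$, the space $B$ is stable under $F\mapsto F+x_j^2L$. This operation adds to $F/x_j^3$ the function $L/x_j$, which is an arbitrary affine-linear function on $U_j$. So for each $x\in U_j(k)$, the affine map
\[
B\to k\oplus T_x^*\bP
\]
given by the value and the differential of $F/x_j^3$ at $x$ is surjective. Multiplying by the unit $(x_j/x_0)^3$ and restricting to $X$, we see that the affine map $B\to T_x^*X$, $f\mapsto df(x)$, is surjective for each $x\neq u$ in $X(k)$.

Consequently, the set
\[
\{(x,f)\in(X\setminus\{u\})\times B\mid df(x)\in C\}
\]
maps to $C$ with non-empty fibers of dimension $\dim B-d$. Its dimension is thus at most $\dim B$, and its general fiber over $B$ is finite. This gives (1). In the same way, the set
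\[
\{(x,F)\in U_j\times B\mid F(x)=0,\ d(F/x_j^3)(x)\in D\}
\]
maps to $D$ with non-empty fibers of dimension $\dim B-n-1$. Its dimension is less than $\dim B$, so it does not dominate $B$. This gives (2).
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prcubic}}]
Let $i\colon X\to\bP$ be the immersion. By Theorem \ref{thCC}.1, we may apply Lemma \ref{lmcubic} to $C=SS\mf$ and to the union $D$ of $SS(i_!\mf)$ with the zero section. Let $f$ satisfy (1) and (2). Condition (1) is the first assertion, and it shows that (\ref{eqMilnor}) applies on a neighborhood of $u$. It remains to prove that $\dimtot\phi_u(\mf,f)=a_0K$ for $K=Rf_!\mf$.

Let $Y\subset\bP\times\bA^1$ be defined by $F=tx_0^3$, with projections $h\colon Y\to\bP$ and $q\colon Y\to\bA^1$. Over $\bA^n$, the morphism $h$ is an isomorphism and $q$ is the polynomial $f$. Hence $\mg=h^*i_!\mf$ is the extension of $\mf$ by zero from $X$ to $Y$. Since $q$ is proper, we have $K=Rq_*\mg$.

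Let $y=(x,0)$ be a closed point of $q^{-1}(0)$ with $x\neq u$. As $t$ vanishes at $y$, the differential of the equation of $Y$ at $y$, in a local trivialization of $\mathcal O(3)$, is
\[
\omega=(dF(x),\,-x_0^3\,dt)\in T^*_x\bP\oplus T_0^*\bA^1.
\]
Its first component is not in $D$, by (2). In particular $\omega\neq0$, so $Y$ is smooth at $y$. The solutions of $dh(\alpha)+dq(\beta)=0$ are the multiples of $\omega$, and among these only $0$ has $\alpha\in D$, because $D$ is conical. Thus $(h,q)$ is $D$-transversal on a neighborhood of $y$, where $q$ is therefore locally acyclic relatively to $\mg$.

It follows that the vanishing cycles of $\mg$ along $q^{-1}(0)$ are supported at $(u,0)$. Near this point $\mg$ is the direct image of $\mf$ by a closed immersion, so their stalk is $\phi_u(\mf,f)$. The proper base change theorem now gives a distinguished triangle
\[
K_0\to K_{\bar\eta}\to\phi_u(\mf,f)\to
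\]
compatible with the action of the inertia group, which is trivial on $K_0$. Taking total dimensions finishes the proof.
\end{proof}

\section{Artin-Schreier coverings compute the conductor}

The field $k$ is still algebraically closed. For a locally constant constructible sheaf $\mh$ on a dense open subscheme $V\subset\bP^1$, the Grothendieck-Ogg-Shafarevich formula \cite[X, Th\'eor\`eme 7.1]{SGA5} reads
\begin{equation}\label{eqGOS}
\chi_c(V,\mh)=\rank\mh\cdot\chi_c(V)-\sum_{v\in\bP^1\setminus V}\Sw_v\mh.
\end{equation}
The Swan conductor is the sum of the slopes, that is, of the breaks of the upper numbering filtration, counted with multiplicity.

\begin{lem}\label{lmAS}
Let $K$ be a constructible complex on $\bA^1$. Let $V\subset\bA^1\setminus\{0\}$ be a dense open subscheme on which its cohomology sheaves are locally constant, and let $c\in V(k)$.

{\rm 1.} If $p=1$, then $a_0K=\dim K_c-\dim K_0$.

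{\rm 2.} Suppose $p>1$. Let $N\geqq1$ be an integer prime to $p$ and larger than all slopes at $0$ of the cohomology sheaves of $K$. Let $V_N\to V$ be the \'etale covering $y^p-y=t^{-N}$. Then
\begin{equation}\label{eqAS}
a_0K=(N+1)\dim K_c-\dim K_0+\frac{\chi_c(V_N,K)-p\,\chi_c(V,K)}{p-1}.
\end{equation}
\end{lem}

\begin{proof}
1. We have $\dim K_{\bar\eta}=\dim K_c$ in every characteristic, and Swan conductors vanish in characteristic $0$.

2. Enlarge the field of coefficients so that it contains the $p$-th roots of unity. The direct image of the constant sheaf by $V_N\to V$ is then the sum of the constant sheaf and of $p-1$ sheaves $\ml$ of rank one. Each $\ml$ is unramified on $\bP^1\setminus\{0\}$ and has slope $N$ at $0$.

Let $\mh$ be a cohomology sheaf of $K|_V$. Away from $0$, the sheaves $\mh\otimes\ml$ and $\mh$ have the same Swan conductors. At $0$, the ramification groups of upper index $\geqq N$ act trivially on $\mh$, so all slopes of $\mh\otimes\ml$ equal $N$. By (\ref{eqGOS}),
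\[
\chi_c(V,\mh\otimes\ml)-\chi_c(V,\mh)=\Sw_0\mh-N\rank\mh.
\]
Summing over $\ml$, and with signs over $\mh$, we get
\[
\chi_c(V_N,K)-p\,\chi_c(V,K)=(p-1)(\Sw_0K-N\dim K_c).
\]
Together with (\ref{eqa0}), this is (\ref{eqAS}).
\end{proof}

\begin{prop}[{cf.\ \cite[Proposition 3.4]{SY}}]\label{prEP}
Let $X$ be smooth over an algebraically closed field, and let $\mf$ and $\mf'$ be constructible complexes on $X$ with coefficients in $\Lambda$ and $\Lambda'$. Suppose that $\chi_c(T,\mf)=\chi_c(T,\mf')$ for every morphism $T\to X$ with $T$ affine. Then $CC\mf=CC\mf'$.
\end{prop}

\begin{proof}
Shrinking $X$, we embed it as a connected closed subscheme of $\bA^n$. Let $E$ be an irreducible component of $SS\mf\cup SS\mf'$, and let $m$ and $m'$ be its multiplicities in $CC\mf$ and $CC\mf'$. Choose a closed point $(u,\xi)$ of $E$ lying on no other component, and choose $f$ for which Proposition \ref{prcubic} holds for both complexes. The point $(u,\xi)$ is an isolated point of the intersection of $E$ with the section $df$, so $e=(E,df)_u$ is positive. With $K=Rf_!\mf$ and $K'=Rf_!\mf'$, formula (\ref{eqcubic}) becomes
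\[
-me=a_0K,\qquad -m'e=a_0K'.
\]

Take $V$, $c$ and, if $p>1$, the integer $N$ as in Lemma \ref{lmAS}, for $K$ and $K'$ at once. If $U$ is one of the affine schemes $\{c\}$, $\{0\}$, $V$ and $V_N$, proper base change and the hypothesis give
\[
\chi_c(U,K)=\chi_c(X\times_{\bA^1}U,\mf)=\chi_c(X\times_{\bA^1}U,\mf')=\chi_c(U,K').
\]
Hence $a_0K=a_0K'$ by Lemma \ref{lmAS}, and $m=m'$.
\end{proof}

\section{Permutation modules and Euler-Poincar\'e characteristics}

Let $k$ be algebraically closed, let $G$ be a finite group and let $\pi\colon W\to T$ be a $G$-torsor over an affine $k$-scheme. For $g\in G$ and a prime $\ell\neq p$, put
\[
\tau(g)=\sum_i(-1)^i\Tr\bigl(g,H^i_c(W,\bQ_\ell)\bigr).
\]
We use four classical facts.

\begin{itemize}
\item[(A)] The number $\tau(g)$ lies in $\bZ$ and does not depend on $\ell$ \cite[3.3]{DL}.

\item[(B)] There is a bounded complex $P$ of finitely generated projective $\bZ_\ell[G]$-modules whose reductions modulo $\ell^\nu$ represent $R\Gamma_c(W,\bZ/\ell^\nu)$, compatibly in $\nu$ \cite[3.5 and its proof]{DL}. In particular, its virtual character is $\tau$.

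\item[(C)] A finitely generated projective $\bZ_\ell[G]$-module is determined by its character, and this character vanishes on the elements of order divisible by $\ell$ \cite[16.1, 16.2]{Se}.

\item[(D)] If $W$ is a $G$-stable locally closed subscheme of a proper $k$-scheme with an action of $G$, and if $g$ has no fixed point on this proper scheme, then $\tau(g)=0$. This is the Lefschetz-Verdier formula \cite[III, 4.7]{SGA5} for the extension by zero of the constant sheaf, in the case where there are no local terms.
\end{itemize}

\begin{lem}[{cf.\ \cite[Th\'eor\`eme 2.1]{Il}, \cite[Lemma 5.3]{SY}}]\label{lmperm}
Let $W\to R$ be a $G$-equivariant immersion into a proper $k$-scheme. Let $S\subset G$ be the set of elements of $p$-power order that have a fixed point in $R(k)$. There exist rational numbers $c_\sigma$ for $\sigma\in S$ such that
\begin{equation}\label{eqperm}
\chi_c(T,\mg)=\sum_{\sigma\in S}c_\sigma\dim_\Lambda M^\sigma
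\end{equation}
for every field of coefficients $\Lambda$ and every finitely generated $\Lambda[G]$-module $M$, where $\mg$ is the locally constant sheaf on $T$ attached to $M$.
\end{lem}

\begin{proof}
Consider the space $\Theta$ of functions $G\to\bQ$ that vanish outside $S$ and whose value at $g$ depends only on the conjugacy class of the subgroup $\langle g\rangle$. We claim that $\tau\in\Theta$. If the order of $g$ has a prime factor $\ell\neq p$, we may compute $\tau(g)$ with this $\ell$ by (A), and we find $0$ by (B) and (C). If $g$ has no fixed point on $R$, then $\tau(g)=0$ by (D). Finally, the values of a virtual character at the generators of a cyclic group are conjugate over $\bQ$, and those of $\tau$ are rational. This proves the claim.

For $\sigma\in S$, let $\theta_\sigma$ be the permutation character of $G$ on the cosets of $\langle\sigma\rangle$. It is non-zero at $g$ exactly when $g$ is conjugate to a power of $\sigma$. As $S$ is stable under powers and conjugation, $\theta_\sigma$ belongs to $\Theta$. Let $\sigma_1,\dots,\sigma_s\in S$ generate representatives of the conjugacy classes of cyclic subgroups contained in $S$, listed by non-decreasing order. The matrix $(\theta_{\sigma_i}(\sigma_j))$ is triangular with non-zero diagonal entries, so the $\theta_{\sigma_i}$ form a basis of $\Theta$. We can therefore write
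\[
\tau=\sum_{\sigma\in S}c_\sigma\theta_\sigma,
\]
with rational numbers $c_\sigma$ chosen without reference to $\ell$.

Now let $\ell$ be the characteristic of $\Lambda$, and regard $P$ as a complex of right modules. For $\sigma\in S$, the module $P_\sigma=\bZ_\ell[\langle\sigma\rangle\backslash G]$ has character $\theta_\sigma$, and it is projective because the order of $\sigma$ is prime to $\ell$. By (C), we have
\begin{equation}\label{eqK0}
\sum_i(-1)^i[P^i]=\sum_{\sigma\in S}c_\sigma[P_\sigma]
\end{equation}
in the Grothendieck group of projective $\bZ_\ell[G]$-modules tensored with $\bQ$.

Apply the additive function $\dim_\Lambda(-\otimes_{\bZ_\ell[G]}M)$ to (\ref{eqK0}). The sheaf $\pi_*\bF_\ell$ is locally free over $\bF_\ell[G]$, and $\mg=\pi_*\bF_\ell\otimes_{\bF_\ell[G]}M$. So the projection formula and (B) give
\[
R\Gamma_c(T,\mg)\simeq R\Gamma_c(W,\bF_\ell)\otimes^L_{\bF_\ell[G]}M\simeq P\otimes_{\bZ_\ell[G]}M,
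\]
and the left hand side of (\ref{eqK0}) yields $\chi_c(T,\mg)$. On the right hand side, $P_\sigma\otimes_{\bZ_\ell[G]}M$ is the cokernel of $\sigma-1$ on $M$, which has the same dimension as the kernel $M^\sigma$.
\end{proof}

\section{Complexes with the same wild ramification}

\begin{defn}[{\cite[Definition 5.1]{SY}}]\label{dfW}
Let $k$ be a field and let $\Lambda$ and $\Lambda'$ be two fields of coefficients.

1. Let $\mg$ and $\mg'$ be locally constant constructible sheaves, over $\Lambda$ and $\Lambda'$, on a normal separated $k$-scheme $Z$. They have the \emph{same wild ramification} if $Z$ is dense and open in a proper normal $k$-scheme $\overline Z$ with the following property.

\begin{itemize}
\item[(W)] Let $\bar z$ be a geometric point of $\overline Z$. Let $I$ be a finite quotient of $\pi_1(\overline Z_{(\bar z)}\times_{\overline Z}Z)$ through which this group acts on the stalks $M$ and $M'$ of $\mg$ and $\mg'$. Then $\dim_\Lambda M^\sigma=\dim_{\Lambda'}M'^{\,\sigma}$ for all $\sigma\in I$ of $p$-power order.
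\end{itemize}

2. Constructible complexes $\mf$ and $\mf'$, over $\Lambda$ and $\Lambda'$, on a $k$-scheme $X$ have the \emph{same wild ramification} if $X$ is a finite disjoint union of normal separated locally closed subschemes, on each of which $\mh^q\mf$ and $\mh^q\mf'$ are locally constant and satisfy the condition in 1 for all $q$.
\end{defn}

\begin{prop}[{cf.\ \cite[Corollary 5.4]{SY}}]\label{prW}
Let $\mf$ and $\mf'$ be constructible complexes with the same wild ramification on a $k$-scheme $X$. For every affine $\bar k$-scheme $T$ and every $\bar k$-morphism $T\to X_{\bar k}$, we have $\chi_c(T,\mf)=\chi_c(T,\mf')$.
\end{prop}

\begin{proof}
The number $\chi_c$ is additive for partitions of $T$ and is the alternating sum of its values on the cohomology sheaves. It is thus enough to treat sheaves $\mg$ and $\mg'$ on $Z\subset\overline Z$ as in Definition \ref{dfW}.1, with $Z$ connected, and an affine scheme $T$ mapping to $Z_{\bar k}$.

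Choose a finite \'etale Galois covering $W\to Z$, with group $G$, that trivializes both sheaves, and let $M$ and $M'$ be the corresponding $G$-modules. Let $\overline W$ be the normalization of $\overline Z$ in $W$, and let $\overline T$ be a projective closure of $T$. The $G$-torsor $W\times_ZT$ over $T$ is a $G$-stable locally closed subscheme of the proper $\bar k$-scheme $R=\overline W\times_k\overline T$. We apply Lemma \ref{lmperm} to this immersion.

An element $\sigma\in S$ fixes a geometric point $\bar w$ of $\overline W$. Let $I\subset G$ be the stabilizer of $\bar w$ and let $\bar z$ be the image of $\bar w$ in $\overline Z$. Since $\overline W$ is normal, the $I$-torsor $\overline W_{(\bar w)}\times_{\overline Z}Z$ over $\overline Z_{(\bar z)}\times_{\overline Z}Z$ is connected. So $I$ is a quotient as in (W), and $\dim M^\sigma=\dim M'^{\,\sigma}$. Formula (\ref{eqperm}) therefore gives the same value for $\mg$ and for $\mg'$.
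\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thmain}}]
By Proposition \ref{prW}, the pull-backs of $\mf$ and $\mf'$ to $X_{\bar k}$ satisfy the hypothesis of Proposition \ref{prEP}. Their characteristic cycles are therefore equal. These cycles are the pull-backs of $CC\mf$ and $CC\mf'$, and extension of scalars is injective on cycles. Hence $CC\mf=CC\mf'$.
\end{proof}

The proof uses condition (W) at all points of the compactifications, as the statement of Theorem \ref{thmain} allows. It does not recover the pointwise refinement obtained in \cite{Ka}.

\end{document}
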